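\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Real}{Re}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\frA}{\mathfrak A}
\newcommand{\frS}{\mathfrak S}
\newcommand{\fra}{\mathfrak a}
\newcommand{\dR}{\mathbb R}
\newcommand{\dN}{\mathbb N}
\newcommand{\AD}{A_{\rm D}}
\newcommand{\AN}{A_{\rm N}}
\newcommand{\RD}{R_{\rm D}}

\begin{document}

\title[An elementary approach to resolvent power differences]
{An elementary proof of singular value estimates and trace formulae for resolvent power differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

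\begin{abstract}
Behrndt, Langer and Lotoreichik proved a weak Schatten--von Neumann estimate and a trace formula for the difference of the $m$th resolvent powers of two elliptic operators with non-local Robin boundary conditions. We derive their theorem from the inequalities of Caccioppoli and Poincar\'e, applied alternately in dyadic layers along the boundary. The argument needs no extension theory, no higher order elliptic regularity and no spectral asymptotics. For this reason it applies unchanged to Lipschitz boundaries and bounded measurable coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Consider a symmetric, uniformly elliptic expression $\cL=-\operatorname{div}\mathbf a\nabla+a$ on a domain $\Omega\subset\dR^n$, $n\ge2$, whose boundary is compact. Each bounded self-adjoint operator $B$ in $L^2(\partial\Omega)$ determines a self-adjoint realization $A_{[B]}$ of $\cL$ through the Robin condition $\partial_\cL u=B(u|_{\partial\Omega})$, where $\partial_\cL$ is the conormal derivative. We are concerned with the way in which the powers of the resolvent of $A_{[B]}$ depend on $B$.

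Questions of this type go back to Birman \cite{B62}. When a Robin and the Dirichlet realization are compared in the smooth setting, the singular values of the difference of the $m$th resolvent powers are ${\rm O}(k^{-2m/(n-1)})$; see also \cite{G84}. For two Robin realizations the decay is faster. This was found for $m=1$ in \cite{BLLLP10}, and the corresponding asymptotics are due to Grubb \cite{G11}. For all $m\in\dN$, and for smooth boundary and coefficients, Behrndt, Langer and Lotoreichik showed in \cite[Theorem~3.7]{BLL13} that
\begin{equation}\label{intro1}
 (A_{[B_1]}-\lambda)^{-m}-(A_{[B_2]}-\lambda)^{-m}\in\frS_{\frac{n-1}{2m+t+1},\infty}.
\end{equation}
Here $t=\frac{n-1}{s}$ if $B_1-B_2$ lies in the weak Schatten--von Neumann ideal $\frS_{s,\infty}$, and $t=0$ otherwise. For $2m+t+1>n-1$ they also expressed the trace of the operator in \eqref{intro1} by means of $B_1$, $B_2$ and the Neumann-to-Dirichlet map.

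The proof in \cite{BLL13} uses quasi boundary triples to express everything through the Neumann problem. It then combines elliptic regularity of all orders, trace theorems in the Sobolev scale and the eigenvalue asymptotics of the Laplace--Beltrami operator on $\partial\Omega$ with an induction over the derivatives of Robin-to-Neumann maps. The same scheme is applied to $\delta$- and $\delta'$-interactions in \cite{BLL15}. More recently Rozenblum \cite{R26} estimated resolvent power differences with quadratic forms in place of extension theory. He treats local perturbations, allows unbounded weights and fractal supports, and obtains asymptotic formulae as well. His argument is for smooth coefficients, and it relies on higher order Sobolev spaces and on spectral estimates for Birman--Schwinger operators with singular measures.

Our purpose is to prove the whole of \cite[Theorem~3.7]{BLL13} by an elementary argument in $H^1(\Omega)$. Let $\tau$ be the boundary trace. The theorem follows by resolvent identities from the single estimate
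\begin{equation}\label{intro2}
 s_k\bigl(\tau(A_{[B]}-\lambda)^{-m}\bigr)={\rm O}\bigl(k^{-\frac{2m-1/2}{n-1}}\bigr).
\end{equation}
This cannot be read off from the smoothness of $u=(A_{[B]}-\lambda)^{-m}f$, which is limited by the roughness of $B$. We show instead that $u$ is \emph{small} near the boundary: if $f$ satisfies ${\rm O}(h^{1-n})$ suitable linear conditions, then the $L^2$-norm of $u$ in the boundary layer of width $h$ is ${\rm O}(h^{2m})\|f\|$. The proof is one recursion from width $2h$ to width $h$. All cut-off functions equal $1$ on the whole boundary, so that a rough or non-local $B$ causes no additional work. As a by-product the theorem extends to Lipschitz boundaries and bounded measurable coefficients; we do not know of an earlier proof in this generality.

Several ideas are borrowed. Estimating singular values by imposing vanishing means on small cubes is classical; see Birman and Solomyak \cite{BS67}. Bebendorf and Hackbusch \cite{BH03} alternated the inequalities of Caccioppoli and Poincar\'e on nested sets to obtain low-rank approximations of Green functions, and related arguments bound the dimension of spaces of harmonic functions \cite{CM97,K10}. We adapt this device to boundary layers and to the chain of functions $(A_{[B]}-\lambda)^{-j}f$, $0\le j\le m$. The definition of $A_{[B]}$ by forms and the resolvent identities are standard; cf.\ \cite{GM08,R26}. The notation $\frA_r$ and the passage to the trace formula by the product rule and cyclicity come from \cite{BLL13}. No result of that paper is used.

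Section~\ref{sec2} collects the facts about operator ideals and $H^1$-functions that we need. In Section~\ref{sec31} we introduce the operators, and in Section~\ref{sec32} we prove the boundary layer estimate and \eqref{intro2}. The main result, Theorem~\ref{main}, is deduced in Section~\ref{sec33}. As a supplement, Theorem~\ref{dir} recovers the results of \cite{BLL13} on the Dirichlet operator from the same estimate.

\section{Operator ideals and Sobolev functions near the boundary}\label{sec2}

Throughout, a number $h$ is called \emph{dyadic} if $h\in\{1,\frac12,\frac14,\dots\}$. The letters $c$ and $C$ stand for positive constants that depend neither on $h$ nor on the functions being estimated.

\subsection{Weak Schatten--von Neumann ideals and operator functions}

A compact operator $K$ between Hilbert spaces belongs to $\frS_{p,\infty}$ if its singular values satisfy $s_k(K)={\rm O}(k^{-1/p})$. Put $\frA_r:=\frS_{\frac{n-1}{r},\infty}$ for $r>0$, and let $\frA_0$ be the class of bounded operators. These classes are linear, decrease as $r$ grows and are invariant under taking adjoints. Moreover,
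\begin{equation}\label{ideals}
 \frA_r\cdot\frA_s\subset\frA_{r+s}\quad(r,s\ge0),\qquad
 \frA_r\subset\frS_1\quad(r>n-1),
\end{equation}
where $\frS_1$ is the trace class. If $K$ and $L$ are bounded and $KL,LK\in\frS_1$, then $\tr KL=\tr LK$. For these facts see \cite{GK69,S05}.

By the min-max principle, a bound $\|Kf\|\le\sigma\|f\|$ on a closed subspace of codimension $N$ gives $s_{N+1}(K)\le\sigma$. Hence a bounded operator $K$ belongs to $\frA_r$, $r>0$, provided that for every dyadic $h$
\begin{equation}\label{minmax}
 \|Kf\|\le Ch^r\|f\|\quad\text{on a closed subspace of codimension at most }Ch^{1-n}.
\end{equation}

We say that a holomorphic function $X$, defined on an open subset of $\mathbb C$ and with bounded operators as values, has \emph{order} $r\ge0$ if $X^{(k)}(\lambda)\in\frA_{r+2k}$ for all $\lambda$ and all $k\ge0$. For instance, a constant function with value in $\frA_r$ has order $r$.

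\begin{lem}\label{order}
Let $X$ and $Y$ have orders $r$ and $s$, and let $XY$ be defined. Then $XY$ has order $r+s$. If $YX$ is defined as well and $r+s+2k>n-1$, then $(XY)^{(k)}(\lambda)$ and $(YX)^{(k)}(\lambda)$ belong to $\frS_1$ and have the same trace.
\end{lem}

\begin{proof}
We have $(XY)^{(k)}=\sum_p\binom kpX^{(p)}Y^{(k-p)}$ and $(YX)^{(k)}=\sum_p\binom kpY^{(k-p)}X^{(p)}$. By \eqref{ideals} all terms lie in $\frA_{r+s+2k}$. If $r+s+2k>n-1$, they lie in $\frS_1$, and corresponding terms have equal traces.
\end{proof}

\subsection{Trace and Poincar\'e inequalities}

From now on $\Omega\subset\dR^n$, $n\ge2$, is a Lipschitz domain, not necessarily bounded, with compact boundary. We write $(\cdot,\cdot)_G$ and $\|\cdot\|_G$ for the inner product and norm of $L^2(G)$, omit the index if $G=\Omega$, and denote the norm of $H^1(\Omega)$ by $\|\cdot\|_1$. There is a bounded linear extension operator $E\colon H^1(\Omega)\to H^1(\dR^n)$, and the trace $\tau u:=u|_{\partial\Omega}$ satisfies
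\begin{equation}\label{trace}
 \|\tau u\|_{\partial\Omega}^2\le C\|u\|\,\|u\|_1,\qquad u\in H^1(\Omega).
\end{equation}
See \cite[Theorems~1.4.3.1 and 1.5.1.10]{Gr85}; a fixed cut-off reduces the unbounded case to the bounded one.

Let $\Omega_h:=\{x\in\Omega:\dist(x,\partial\Omega)<h\}$. Mollifying the indicator function of the $\frac{3h}2$-neighbourhood of $\partial\Omega$ at scale $\frac h2$, we obtain smooth functions $\chi_h$ with
\[
 0\le\chi_h\le1,\quad \chi_h=1\text{ on }\Omega_h,\quad
 \chi_h=0\text{ on }\Omega\setminus\Omega_{2h},\quad
 |\partial^\alpha\chi_h|\le C_\alpha h^{-|\alpha|}.
\]

\begin{lem}\label{poincare}
For each $\varepsilon>0$ and each dyadic $h$ there is a closed subspace $V_h$ of $H^1(\Omega)$, of codimension at most $C_\varepsilon h^{1-n}$, such that
\[
 \|v\|_{\Omega_h}\le\varepsilon h\|v\|_1,\qquad v\in V_h.
\]
\end{lem}

\begin{proof}
Tile $\dR^n$ by cubes of side $\ell=\varepsilon h/\|E\|$. Since $\partial\Omega$ is a finite union of bounded Lipschitz graphs, $\Omega_h$ is covered by at most $Ch^{1-n}$ balls of radius $2h$. It therefore meets at most $C_\varepsilon h^{1-n}$ of the cubes. Let $V_h$ consist of those $v$ for which $Ev$ has mean zero on each such cube $Q$. Poincar\'e's inequality gives $\|Ev\|_Q^2\le\ell^2\|\nabla Ev\|_Q^2$, and we sum over $Q$.
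\end{proof}

\section{Elliptic operators on domains with compact Lipschitz boundaries}

Let $\cL=-\operatorname{div}\mathbf a\nabla+a$, where $a$ and the entries of the symmetric matrix $\mathbf a$ are real functions in $L^\infty(\Omega)$, and $\mathbf a(x)\ge cI$ almost everywhere. We speak of the \emph{smooth case} if, in addition, $\partial\Omega$ is of class $C^\infty$, the coefficients belong to $C^\infty(\overline\Omega)$ and the first derivatives of $\mathbf a$ are bounded. These are the assumptions of \cite{BLL13}.

\subsection{Non-local Robin realizations and their resolvents}\label{sec31}

For a bounded self-adjoint operator $B$ in $L^2(\partial\Omega)$ define the symmetric form
\[
 \fra_B[u,v]:=(\mathbf a\nabla u,\nabla v)+(au,v)-(B\tau u,\tau v)_{\partial\Omega},
 \qquad u,v\in H^1(\Omega).
\]
It is bounded on $H^1(\Omega)$, and ellipticity together with \eqref{trace} yields
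\begin{equation}\label{garding}
 c\|u\|_1^2\le\fra_B[u,u]+C\|u\|^2.
\end{equation}
So $\fra_B$ is closed and semibounded. We let $A_{[B]}$ be the associated self-adjoint operator in $L^2(\Omega)$. The Neumann operator is $\AN:=A_{[0]}$, and the Dirichlet operator $\AD$ is associated with the restriction of $\fra_0$ to $H^1_0(\Omega)$.

As usual we embed $L^2(\Omega)$ in the antidual $H^1(\Omega)^*$ and regard $\fra_B$ as an operator from $H^1(\Omega)$ to $H^1(\Omega)^*$. Then $\fra_B=\fra_0-\tau^*B\tau$, where $\tau^*\colon L^2(\partial\Omega)\to H^1(\Omega)^*$. Since $H^1(\Omega)$ is the form domain, the spectral theorem shows that for $\lambda\in\rho(A_{[B]})$ the resolvent $(A_{[B]}-\lambda)^{-1}$ extends to a bounded inverse
\[
 R_B(\lambda)\colon H^1(\Omega)^*\to H^1(\Omega)
\]
of $\fra_B-\lambda$. We often omit the argument $\lambda$. The two resolvent identities give
\begin{equation}\label{resolvent}
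 R_B^{(k)}=k!\,R_B^{k+1},\qquad
 R_{B_1}-R_{B_2}=R_{B_1}\tau^*(B_1-B_2)\tau R_{B_2}.
\end{equation}
The \emph{Neumann-to-Dirichlet map} is the bounded operator
\[
 M(\lambda):=\tau R_0(\lambda)\tau^*,\qquad\lambda\in\rho(\AN),
\]
in $L^2(\partial\Omega)$. By \eqref{resolvent} its derivative is $M'=\tau R_0^2\tau^*$.

\begin{rem}\label{same}
In the smooth case these are exactly the objects studied in \cite{BLL13}. Indeed, let $u\in H^1(\Omega)$, $g\in L^2(\Omega)$ and $\varphi\in L^2(\partial\Omega)$. By the classical theory of the Neumann problem \cite[Chapter~2, \S7.3]{LM72}, combined with interior $H^2$-regularity if $\Omega$ is unbounded, the identity
\[
 \fra_0[u,v]=(g,v)+(\varphi,\tau v)_{\partial\Omega}\quad\text{for all }v\in H^1(\Omega)
\]
holds if and only if $u\in H^{3/2}(\Omega)$, $\cL u=g$ and $\partial_\cL u=\varphi$. Here $\partial_\cL u=\nu\cdot\mathbf a\nabla u|_{\partial\Omega}$, with $\nu$ the outer normal. The choice $\varphi=B\tau u$ gives
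\[
 \dom A_{[B]}=\bigl\{u\in H^{3/2}(\Omega):\cL u\in L^2(\Omega),\ \partial_\cL u=B\tau u\bigr\}.
\]
The choice $g=\lambda u$ shows that $M(\lambda)\varphi$ is the trace of the solution of $\cL u=\lambda u$, $\partial_\cL u=\varphi$. This remark only matches the definitions; it plays no role in the proof of Theorem~\ref{main}.
\end{rem}

\subsection{Resolvent powers in boundary layers}\label{sec32}

The next lemma is the heart of the proof.

\begin{lem}\label{layer}
Let $A$ be $A_{[B]}$ or $\AD$, and fix $\lambda\in\rho(A)$ and $m\in\dN$. For every dyadic $h$ there is a closed subspace $\cH_h$ of $L^2(\Omega)$, of codimension at most $Ch^{1-n}$, such that for $f\in\cH_h$ the functions $u_j:=(A-\lambda)^{-j}f$ satisfy
\begin{equation}\label{layerest}
 \|\chi_hu_j\|\le Ch^{2j}\|f\|,\qquad\|\chi_hu_j\|_1\le Ch^{2j-1}\|f\|,\qquad j=1,\dots,m.
\end{equation}
\end{lem}

\begin{proof}
If $A=\AD$, put $B=0$. In both cases multiplication by $\chi_h$ preserves the form domain. For $f\in L^2(\Omega)$ set $u_0:=f$ and
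\[
 \Phi(h):=\sum_{j=0}^mh^{-2j}\|u_j\|_{\Omega_h}.
\]

\emph{Step 1: Caccioppoli's inequality.} Let $h\le1$ and $1\le j\le m$. The functions $u_j$, $\chi_hu_j$ and $\chi_h^2u_j$ have the same trace. Hence the product rule gives
\[
 \fra_B[\chi_hu_j,\chi_hu_j]
 =\Real\fra_B[u_j,\chi_h^2u_j]+\int_\Omega(\mathbf a\nabla\chi_h\cdot\nabla\chi_h)\,|u_j|^2\,dx.
\]
Since $\fra_B[u_j,\chi_h^2u_j]=(u_{j-1}+\lambda u_j,\chi_h^2u_j)$, it follows from \eqref{garding} that
\[
 c\|\chi_hu_j\|_1^2\le\|u_{j-1}\|_{\Omega_{2h}}\|u_j\|_{\Omega_{2h}}+Ch^{-2}\|u_j\|_{\Omega_{2h}}^2.
\]
Thus $h\|\chi_hu_j\|_1\le C\bigl(\|u_j\|_{\Omega_{2h}}+h^2\|u_{j-1}\|_{\Omega_{2h}}\bigr)$. We multiply by $h^{-2j}$ and sum over $j$ to obtain
\begin{equation}\label{cacc}
 \sum_{j=1}^mh^{1-2j}\|\chi_hu_j\|_1\le C_0\,\Phi(2h),
\end{equation}
where $C_0$ is independent of $f$ and $h$.

\emph{Step 2: iteration.} Take the spaces of Lemma~\ref{poincare} with $\varepsilon=1/(2C_0)$, and let
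\[
 \cH_h:=\bigl\{f\in L^2(\Omega):\chi_\delta u_j\in V_\delta
 \text{ for }j=1,\dots,m\text{ and all dyadic }\delta\ge h\bigr\}.
\]
This is a closed subspace. Its codimension is at most $mC_\varepsilon\sum_{\delta\ge h}\delta^{1-n}\le2mC_\varepsilon h^{1-n}$, because $n\ge2$. For $f\in\cH_h$ and dyadic $\delta\ge h$, Lemma~\ref{poincare} and \eqref{cacc} give
\[
 \Phi(\delta)\le\|f\|+\varepsilon\sum_{j=1}^m\delta^{1-2j}\|\chi_\delta u_j\|_1
 \le\|f\|+\tfrac12\Phi(2\delta).
\]
The resolvent is bounded, so $\Phi(2)\le C_1\|f\|$ with some $C_1\ge2$. The recursion passes this bound on to $\Phi(1),\Phi(\frac12),\dots,\Phi(h)$. In particular $\Phi(2h)\le C_1\|f\|$. This gives the first inequality in \eqref{layerest}, and by \eqref{cacc} also the second.
\end{proof}

In statements about orders we regard $\tau R_B(\lambda)$ as an operator from $L^2(\Omega)$ to $L^2(\partial\Omega)$, and $R_B(\lambda)\tau^*$ as an operator from $L^2(\partial\Omega)$ to $L^2(\Omega)$.

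\begin{prop}\label{factors}
Let $B$ be bounded and self-adjoint in $L^2(\partial\Omega)$.
\begin{itemize}
\item[\rm(i)] The functions $\tau R_B$ and $R_B\tau^*$ have order $\frac32$ on $\rho(A_{[B]})$.
\item[\rm(ii)] On $\rho(A_{[B]})\cap\rho(\AN)$ the functions $I-BM$ and $I-MB$ have inverses of order $0$, and
\begin{equation}\label{transfer}
 R_B\tau^*=R_0\tau^*(I-BM)^{-1},\qquad\tau R_B=(I-MB)^{-1}\tau R_0.
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
(i) Let $m\in\dN$ and $f\in\cH_h$. By \eqref{trace} and \eqref{layerest},
\[
 \|\tau u_m\|_{\partial\Omega}^2=\|\tau(\chi_hu_m)\|_{\partial\Omega}^2
 \le C\|\chi_hu_m\|\,\|\chi_hu_m\|_1\le Ch^{4m-1}\|f\|^2.
\]
So \eqref{minmax} gives $\tau R_B(\lambda)^m\in\frA_{2m-1/2}$, which is \eqref{intro2}. The same class contains $R_B(\lambda)^m\tau^*=\bigl(\tau R_B(\overline\lambda)^m\bigr)^*$. Since $R_B^{(k)}=k!\,R_B^{k+1}$, this proves (i).

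(ii) Put $M_B:=\tau R_B\tau^*$. Its values are bounded operators, and its derivative $(\tau R_B)(R_B\tau^*)$ has order $3$. Hence $M_B$ has order $0$. By \eqref{resolvent},
\begin{equation}\label{second}
 R_B-R_0=R_0\tau^*B\tau R_B=R_B\tau^*B\tau R_0,
\end{equation}
and so $M_B-M=MBM_B=M_BBM$. Multiplying out, we find
\[
 (I-BM)^{-1}=I+BM_B,\qquad(I-MB)^{-1}=I+M_BB.
\]
Finally, \eqref{second} gives $R_B\tau^*=R_0\tau^*(I+BM_B)$ and $\tau R_B=(I+M_BB)\tau R_0$.
\end{proof}

\subsection{Singular values and traces of resolvent power differences}\label{sec33}

We can now prove the main result. By Remark~\ref{same}, its smooth case is \cite[Theorem~3.7]{BLL13}.

\begin{thm}\label{main}
Let $B_1$ and $B_2$ be bounded and self-adjoint in $L^2(\partial\Omega)$. Put $t=\frac{n-1}s$ if $B_1-B_2\in\frS_{s,\infty}$ for some $s>0$, and $t=0$ otherwise. For $m\in\dN$ and $\lambda\in\rho(A_{[B_1]})\cap\rho(A_{[B_2]})$ the operator
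\[
 D_m(\lambda):=(A_{[B_1]}-\lambda)^{-m}-(A_{[B_2]}-\lambda)^{-m}
\]
in $L^2(\Omega)$ has the following properties.
\begin{itemize}
\item[\rm(i)] It belongs to $\frS_{\frac{n-1}{2m+t+1},\infty}$.
\item[\rm(ii)] If $m>\frac{n-t}2-1$, it belongs to the trace class. If, in addition, $\lambda\in\rho(\AN)$, then
\[
 \tr D_m(\lambda)=\frac1{(m-1)!}\tr\biggl(\frac{d^{m-1}}{d\lambda^{m-1}}\bigl(U(\lambda)M'(\lambda)\bigr)\biggr),
\]
where $U:=(I-B_1M)^{-1}(B_1-B_2)(I-MB_2)^{-1}$.
\end{itemize}
\end{thm}

\begin{proof}
(i) By \eqref{resolvent},
\[
 D_1=(R_{B_1}\tau^*)(B_1-B_2)(\tau R_{B_2}),\qquad D_m=\frac1{(m-1)!}D_1^{(m-1)}.
\]
By Proposition~\ref{factors}\,(i) the three factors have orders $\frac32$, $t$ and $\frac32$. Hence $D_1$ has order $3+t$, and $D_m(\lambda)\in\frA_{2m+t+1}$.

(ii) The assumption means $2m+t+1>n-1$, so $D_m(\lambda)\in\frS_1$. On the intersection of the three resolvent sets, the functions
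\[
 X:=R_0\tau^*,\qquad Y:=(I-B_1M)^{-1}(B_1-B_2)\tau R_{B_2}
\]
have orders $\frac32$ and $t+\frac32$. From \eqref{transfer} we get $XY=D_1$ and $Y=U\tau R_0$, whence $YX=UM'$. Lemma~\ref{order} with $k=m-1$ completes the proof.
\end{proof}

Lemma~\ref{layer} also yields the two companion results \cite[Theorems~3.6 and 3.10]{BLL13}; the first of them is the case $B=0$ below. Here we use one standard regularity fact \cite[Chapter~2]{LM72}: in the smooth case $\dom\AD=H^2(\Omega)\cap H^1_0(\Omega)$, and on this space the graph norm is equivalent to the $H^2$-norm.

\begin{thm}\label{dir}
In the smooth case let $B$ be bounded and self-adjoint in $L^2(\partial\Omega)$. For $m\in\dN$ and $\lambda\in\rho(A_{[B]})\cap\rho(\AD)$ the operator
\[
 F_m(\lambda):=(A_{[B]}-\lambda)^{-m}-(\AD-\lambda)^{-m}
\]
has the following properties.
\begin{itemize}
\item[\rm(i)] It belongs to $\frS_{\frac{n-1}{2m},\infty}$.
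\item[\rm(ii)] If $m>\frac{n-1}2$, it belongs to the trace class. If, in addition, $\lambda\in\rho(\AN)$, then\footnote{The factor $(I-BM)^{-1}$ agrees with the proof of \cite[Theorem~3.10]{BLL13}. In the statement of that theorem in the arXiv version, $B$ and $M$ are interchanged.}
\[
 \tr F_m(\lambda)=\frac1{(m-1)!}\tr\biggl(\frac{d^{m-1}}{d\lambda^{m-1}}
 \Bigl(\bigl(I-BM(\lambda)\bigr)^{-1}M(\lambda)^{-1}M'(\lambda)\Bigr)\biggr).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) Put $\RD(\lambda):=(\AD-\lambda)^{-1}$ and $S:=-\partial_\cL\RD$. Apply Lemma~\ref{layer} to $\AD$, let $f\in\cH_h$ and set $w:=\chi_{h/2}u_m=\chi_{h/2}\chi_hu_m\in\dom\AD$. Then
\[
 \cL w=\chi_{h/2}\chi_h(u_{m-1}+\lambda u_m)+[\cL,\chi_{h/2}]\chi_hu_m,
\]
and $\|[\cL,\chi_{h/2}]v\|\le C(h^{-1}\|v\|_1+h^{-2}\|v\|)$. So \eqref{layerest} gives $\|w\|_1\le Ch^{2m-1}\|f\|$ and $\|w\|_{H^2}\le C(\|\cL w\|+\|w\|)\le Ch^{2m-2}\|f\|$. Applying \eqref{trace} to $\nabla w$, we obtain
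\[
 \|\partial_\cL u_m\|_{\partial\Omega}=\|\partial_\cL w\|_{\partial\Omega}\le Ch^{2m-3/2}\|f\|.
\]
As $m$ is arbitrary, $S$ has order $\frac12$ by \eqref{minmax}. Green's formula and $\tau\RD=0$ give $(\fra_B-\lambda)\RD f=f-\tau^*Sf$ for all $f\in L^2(\Omega)$, that is,
\begin{equation}\label{dirfact}
 F_1=R_B-\RD=(R_B\tau^*)S.
\end{equation}
Thus $F_1$ has order $2$, and $F_m=F_1^{(m-1)}/(m-1)!$ takes values in $\frA_{2m}$.

(ii) The first claim follows from \eqref{ideals}. Let $\lambda\in\rho(\AN)$ as well. Applying $\tau$ to \eqref{dirfact} with $B=0$ gives $\tau R_0=MS$. The operator $M(\lambda)$ is injective: if $M(\lambda)\varphi=0$, then $R_0(\lambda)\tau^*\varphi\in\ker(\AD-\lambda)=\{0\}$, and $\varphi=0$ because $\tau$ has dense range. Hence $S=M^{-1}\tau R_0$. Now apply Lemma~\ref{order} with $k=m-1$ to $X=R_0\tau^*$ and $Y=(I-BM)^{-1}S$. These have orders $\frac32$ and $\frac12$, and they satisfy $XY=F_1$ and $YX=(I-BM)^{-1}M^{-1}M'$.
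\end{proof}

\end{document}
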